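\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sEnd}{\underline{\mathrm{End}}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\sann}{\underline{\mathrm{ann}}}
\newcommand{\arann}{\mathrm{ARann}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\newtheorem{introtheorem}{Theorem}
\numberwithin{equation}{theorem}

\title{Auslander-Reiten annihilators without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

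\begin{abstract}
Let $R$ be a Gorenstein local ring of dimension $d \geq 2$ and $M$ a maximal Cohen-Macaulay module which is free on the punctured spectrum. Esentepe deduced from Auslander-Reiten duality that the Auslander-Reiten annihilator of $M$ equals its stable annihilator. We give a direct proof. If $r$ kills $\Ext_R^{d-1}(M,M)$, then one dimension shifting argument extends $r$ times the evaluation map of $M$, and this extension is a factorisation of $r \cdot \id_M$ through a free module. No duality theorem, transpose or spectral sequence is used. The same argument applies to normal Gorenstein rings and to canonical modules.
\end{abstract}

\maketitle

\section{Introduction}

In their work on the Nakayama Conjecture, Auslander and Reiten proposed that projective modules over an Artin algebra can be recognised by the vanishing of Ext \cite{AR}. A counterexample in that setting has recently been announced \cite{OpenAI}. The commutative version, which goes back to Auslander, Ding and Solberg \cite{ADS}, reads as follows.

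\textbf{The Auslander-Reiten Conjecture.} A finitely generated module $M$ over a commutative Noetherian local ring $R$ is free as soon as $\Ext_R^i(M, M \oplus R)$ vanishes for every $i>0$.

Much is known when $M$ is free in codimension one. After work of Huneke and Leuschke \cite{HL}, Araya settled the case of normal Gorenstein rings \cite{Araya} and Kimura that of all normal rings \cite{Kimura}. This note concerns a theorem of Esentepe \cite{Esentepe} which turns the key step of Araya's work into an equality of ideals. Our goal is to prove it by elementary means.

\begin{chunk}
\textbf{Two annihilators.} The \textit{stable annihilator} $\sann_R(M)$ is the ideal of all $r \in R$ such that $r \cdot \id_M$ factors through a free module. Equivalently, it is the annihilator of the stable endomorphism ring $\sEnd_R(M)$. The \textit{Auslander-Reiten annihilator}, introduced in \cite{Esentepe}, is
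\begin{align*}
\arann_R(M) = \bigcap_{i>0} \ann_R \Ext_R^i(M, M \oplus R).
\end{align*}
The conjecture says that the first ideal is the whole ring whenever the second one is. Esentepe asked when the two agree, and proved the following.

\begin{introtheorem}[Esentepe]\label{intro-theorem}
Suppose that $R$ is a Gorenstein local ring of dimension $d \geq 2$. If a maximal Cohen-Macaulay module $M$ is free on the punctured spectrum, then
\begin{align*}
\sann_R(M) = \arann_R(M) = \ann_R \Ext_R^{d-1}(M,M).
\end{align*}
\end{introtheorem}

The first equality is the last theorem of \cite[Section 3]{Esentepe}, and the second appears in its proof. The case of isolated singularities is \cite[Theorem 2]{Esentepe}.
\end{chunk}

\begin{chunk}
\textbf{Earlier proofs.} The proof in \cite{Esentepe} rests on Auslander-Reiten duality \cite[Lemma 3.10]{Yoshino}. It combines this with local duality and with the canonical duality on maximal Cohen-Macaulay modules.

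Two older arguments also yield Theorem \ref{intro-theorem}, although it is not stated in either. Both use the Auslander transpose and the formula $\sEnd_R(N) \cong \Tor_1^R(\Tr N, N)$ of \cite[Lemma 3.9]{Yoshino} for the module $N=\Hom_R(M,R)$. Araya, Celikbas, Sadeghi and Takahashi identify this Tor-module with the Matlis dual of $\Ext_R^{d-1}(M,M)$, using a spectral sequence and local duality \cite[proof of Theorem 1.4]{ACST}. Dey and Takahashi compare annihilators of Tor and Ext through the spectral sequence with terms $\Ext_R^p(\Ext_R^q(-,-),\omega)$, which comes from an isomorphism in the derived category \cite[Lemma 4.1(1)]{DT}. Their lemma, applied to the pair $(\Tr N, M)$, is the closest earlier argument that we know.
\end{chunk}

\begin{chunk}
\textbf{Our approach.} Each of these proofs studies the whole stable endomorphism ring, whereas the theorem is about the single endomorphism $r \cdot \id_M$. We construct a factorisation of this endomorphism. Write $(-)^* = \Hom_R(-,R)$ and let $F_0 \to M$ be a surjection from a free module. Lifting $r \cdot \id_M$ to $F_0$ amounts to extending $r$ times the evaluation map $M^* \otimes_R M \to R$ to $F_0^* \otimes_R M$. Dimension shifting shows that the obstruction lies in a subquotient of $\Ext_R^d(\Ext_R^{d-1}(M,M),R)$, so it is killed by anything that kills $\Ext_R^{d-1}(M,M)$.

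Apart from long exact sequences and localisation, the only input is three textbook vanishing statements, recalled in Section 2. In particular, we need neither the formula for stable endomorphisms, nor the reflexivity of $M$, nor any information on the depth of $M^*$. The proof consists of Lemma \ref{extension-lemma} and Theorem \ref{main-theorem}. The rest of Section 3 gives two further uses of the argument, one of which recovers the results on the canonical module that are obtained from duality in \cite[Theorem 3]{Esentepe}.
\end{chunk}

\section{Preliminaries}

All rings are commutative, Noetherian and local, and all modules are finitely generated. A module is \textit{free on the punctured spectrum} if its localisation at each non-maximal prime is free.

\begin{chunk}
\textbf{The easy inclusion.} If $r \cdot \id_M$ factors through a free module $F$, then for $i>0$ multiplication by $r$ on $\Ext_R^i(M,N)$ factors through $\Ext_R^i(F,N) = 0$. Hence
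\begin{align}\label{easy-inclusion}
\sann_R(M) \subseteq \arann_R(M) \subseteq \ann_R \Ext_R^i(M,M) \quad \text{for all } i>0.
\end{align}
\end{chunk}

\begin{chunk}
\textbf{Vanishing of Ext.} Let $R$ be Cohen-Macaulay of dimension $d$ with canonical module $\omega$. For Theorem \ref{intro-theorem} the ring is Gorenstein, and the reader may take $\omega = R$ throughout. The next lemma is standard. It uses only that $\omega$ is maximal Cohen-Macaulay of finite injective dimension.

\begin{lemma}\label{vanishing-lemma}
For an $R$-module $N$, we have $\Ext_R^i(N,\omega) = 0$ in each of the following cases.
\begin{enumerate}
\item $i > d$.
\item $i < \operatorname{ht}(\ann_R N)$. In particular, this applies if $N$ has finite length and $i<d$.
\item $N$ is maximal Cohen-Macaulay and $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The injective dimension of $\omega$ is $\operatorname{depth} R = d$ by \cite[Theorem 3.1.17]{BH}, which gives (1). An ideal of height $h$ contains an $\omega$-regular sequence of length $h$, so (2) is Rees's description of grade \cite[Proposition 1.2.10(e)]{BH}.

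For (3), we show by induction on $t = \operatorname{depth} N$ that $\Ext_R^i(N,\omega)=0$ for every nonzero module $N$ and all $i>d-t$. The case $t=0$ is (1). If $t>0$, choose an $N$-regular element $x$ in the maximal ideal. Then $\Ext_R^{i+1}(N/xN,\omega)=0$ by induction, so $x$ acts surjectively on $\Ext_R^i(N,\omega)$, and Nakayama's lemma applies.
\end{proof}
\end{chunk}

\section{Cohen-Macaulay Rings}

\begin{chunk}
\textbf{Extending a homomorphism.} We begin with the dimension shifting argument.

\begin{lemma}\label{extension-lemma}
Let $R$ be Cohen-Macaulay of dimension $d \geq 1$ with canonical module $\omega$. Let
\begin{align*}
0 \to X^{-1} \xrightarrow{\partial} X^0 \to X^1 \to \cdots
\end{align*}
be a complex whose cohomology modules $H^i$ have finite length, with $X^i$ maximal Cohen-Macaulay for $i \geq 0$. If $r \in R$ kills $H^{d-1}$, then for every $f \colon X^{-1} \to \omega$ there is a homomorphism $g \colon X^0 \to \omega$ with $g \partial = rf$.
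\end{lemma}
\begin{proof}
For $i \geq 0$, let $B^i$ be the image of $X^{i-1} \to X^i$ and put $E_i = \Ext_R^{i+1}(X^i/B^i, \omega)$. As $X^{i+1}$ is maximal Cohen-Macaulay, Lemma \ref{vanishing-lemma}(3) gives $\Ext_R^{i+1}(B^{i+1},\omega) \cong E_{i+1}$. So the short exact sequence $0 \to H^i \to X^i/B^i \to B^{i+1} \to 0$ induces an exact sequence
\begin{align}\label{three-terms}
E_{i+1} \to E_i \to \Ext_R^{i+1}(H^i,\omega).
\end{align}
We have $E_d=0$ by Lemma \ref{vanishing-lemma}(1), and the right-hand term vanishes for $i \leq d-2$ by Lemma \ref{vanishing-lemma}(2). This gives
\begin{align*}
\Ext_R^d(H^{d-1},\omega) \hookleftarrow E_{d-1} \twoheadrightarrow \cdots \twoheadrightarrow E_0,
\end{align*}
and therefore $rE_0=0$.

By Lemma \ref{vanishing-lemma}(2), the map $f$ vanishes on $\ker \partial = H^{-1}$, so it induces $\bar f \colon B^0 \to \omega$. The exact sequence
\begin{align*}
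\Hom_R(X^0,\omega) \to \Hom_R(B^0,\omega) \to E_0
\end{align*}
now shows that $r \bar f$ extends to $X^0$.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{Gorenstein rings.} We obtain Theorem \ref{intro-theorem} by applying the lemma to the evaluation map.

\begin{theorem}\label{main-theorem}
Suppose that $R$ is Gorenstein of dimension $d \geq 2$. If a maximal Cohen-Macaulay module $M$ is free on the punctured spectrum, then
\begin{align*}
\sann_R(M) = \arann_R(M) = \ann_R \Ext_R^{d-1}(M,M).
\end{align*}
\end{theorem}
\begin{proof}
Let $r$ kill $\Ext_R^{d-1}(M,M)$. By \eqref{easy-inclusion}, it suffices to factor $r \cdot \id_M$ through a free module. Dualise a free resolution $\cdots \to F_1 \to F_0 \xrightarrow{\pi} M \to 0$ and tensor with $M$ to get the complex
\begin{align}\label{the-complex}
0 \to M^* \otimes_R M \xrightarrow{\pi^* \otimes 1} F_0^* \otimes_R M \to F_1^* \otimes_R M \to \cdots,
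\end{align}
with $M^* \otimes_R M$ in degree $-1$. Its term in degree $i \geq 0$ is $\Hom_R(F_i,M)$, which is maximal Cohen-Macaulay. Since $d-1 \geq 1$, its cohomology in degree $d-1$ is $\Ext_R^{d-1}(M,M)$. At a non-maximal prime, $M$ is free, so the augmented resolution is split exact and hence so is \eqref{the-complex}. Thus all its cohomology modules have finite length.

Lemma \ref{extension-lemma}, with $\omega=R$ and $f(\varphi \otimes m) = \varphi(m)$, gives $g \colon F_0^* \otimes_R M \to R$ such that $g(\varphi\pi \otimes m) = r\varphi(m)$ for all $\varphi \in M^*$ and $m \in M$. Choose a basis $(e_j)$ of $F_0$ with dual basis $(e_j^*)$ and define
\begin{align*}
s \colon M \to F_0, \qquad s(m) = \sum_j g(e_j^* \otimes m)\, e_j.
\end{align*}
Since $\varphi \pi = \sum_j \varphi\pi(e_j)\, e_j^*$, we have
\begin{align*}
\varphi(\pi s(m)) = \sum_j \varphi\pi(e_j)\, g(e_j^* \otimes m) = g(\varphi\pi \otimes m) = \varphi(rm).
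\end{align*}
So $\pi s(m) - rm$ lies in the kernel of the natural map $M \to M^{**}$. This kernel vanishes on the punctured spectrum, and $M$ has no nonzero submodule of finite length because its depth is positive. Hence the kernel is zero and $\pi s = r \cdot \id_M$.
\end{proof}

A maximal Cohen-Macaulay module is free at every prime where the ring is regular, by the Auslander-Buchsbaum formula. This gives \cite[Theorem 2]{Esentepe}.

\begin{corollary}
Over a Gorenstein isolated singularity of dimension at least $2$, every maximal Cohen-Macaulay module $M$ satisfies $\sann_R(M) = \arann_R(M)$.
\end{corollary}
\end{chunk}

\begin{chunk}
\textbf{Larger non-free loci.} If $M$ is free at fewer primes, the same proof gives a product of annihilators. The resulting inclusion is a quantitative form of \cite[Corollary 1.6]{ACST}. It can also be deduced from \cite[Lemma 4.1(1)]{DT}.

\begin{proposition}
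Let $R$ be Gorenstein of dimension $d$ and let $2 \leq c \leq d$. If a maximal Cohen-Macaulay module $M$ is free at all primes of height less than $c$, then
\begin{align*}
\prod_{i=c-1}^{d-1} \ann_R \Ext_R^i(M,M) \subseteq \sann_R(M).
\end{align*}
In particular, if $R$ is also normal, then $\arann_R(M)^{d-1} \subseteq \sann_R(M)$ for every maximal Cohen-Macaulay module $M$.
\end{proposition}
\begin{proof}
Let $r$ lie in the product, and use the notation of Lemma \ref{extension-lemma} for the complex \eqref{the-complex}. The construction of \eqref{three-terms} did not use finite length, so
\begin{align*}
\ann_R (H^i) \cdot \ann_R (E_{i+1}) \subseteq \ann_R (E_i).
\end{align*}
Starting from $E_d=0$, we get $rE_{c-1}=0$. The complex is exact at all primes of height less than $c$, so Lemma \ref{vanishing-lemma}(2) gives $\Ext_R^{i+1}(H^i,R)=0$ for $-1 \leq i \leq c-2$. Hence $E_{c-1}$ maps onto $E_0$, and the evaluation map vanishes on $H^{-1}$. We obtain $g$ and $s$ as before. The kernel of $M \to M^{**}$ is again zero, since it vanishes at the minimal primes of $R$ and these include all associated primes of $M$. Thus $\pi s = r \cdot \id_M$.

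A normal ring is regular in codimension one, so in that case we may take $c=2$.
\end{proof}
\end{chunk}

\begin{chunk}
\textbf{The canonical module.} Finally, we apply Lemma \ref{extension-lemma} to the identity map of $\omega$.

\begin{proposition}\label{canonical-proposition}
Let $R$ be Cohen-Macaulay of dimension $d \geq 2$, with a canonical module $\omega$ which is free on the punctured spectrum. Then
\begin{align*}
\ann_R \Ext_R^{d-1}(\omega^*,R) \subseteq \sann_R(\omega).
\end{align*}
If $\omega^* \cong \omega$ or $R$ has type $2$, then $\sann_R(\omega) = \arann_R(\omega)$.
\end{proposition}
\begin{proof}
Take a free resolution $F$ of $\omega^*$. The composite $\omega \to \omega^{**} \to F_0^*$ starts a complex
\begin{align*}
0 \to \omega \to F_0^* \to F_1^* \to \cdots
\end{align*}
which is exact on the punctured spectrum and has $H^{d-1} = \Ext_R^{d-1}(\omega^*,R)$. If $r$ kills this module, then $r \cdot \id_\omega$ factors through $F_0^*$ by Lemma \ref{extension-lemma}. This proves the inclusion. Together with \eqref{easy-inclusion}, it settles the case $\omega^* \cong \omega$.

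Now let $R$ have type $2$. Since $R$ is generically Gorenstein, we may identify $\omega$ with a faithful ideal $(a,b)$ by \cite[Propositions 3.3.11 and 3.3.18]{BH}. Let $K$ be the kernel of $(a,b) \colon R^2 \to \omega$. The map $\varphi \mapsto (\varphi(b), -\varphi(a))$ embeds $\omega^*$ in $K$. To see that it is onto, fix $(u,v) \in K$. For each $(x,y) \in K$, the element $yu-xv$ is killed by $a$ and $b$, so it is zero. Hence $\varphi(xa+yb) = yu-xv$, for $x,y \in R$, defines a preimage of $(u,v)$. Thus $K \cong \omega^*$, and
\begin{align*}
\arann_R(\omega) \subseteq \ann_R \Ext_R^d(\omega,R) = \ann_R \Ext_R^{d-1}(\omega^*,R) \subseteq \sann_R(\omega).
\end{align*}
The reverse inclusion is \eqref{easy-inclusion}.
\end{proof}

The type $2$ case is \cite[Theorem 3(3)]{Esentepe}. Part (2) of that theorem concerns Gorenstein orders, and its hypothesis is reduced there to $\omega^* \cong \omega$ by a result of Stangle.
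\end{chunk}

\section{Acknowledgments}

Theorem \ref{intro-theorem} and the conclusions of Proposition \ref{canonical-proposition} are due to Esentepe, and only the route to them is offered as new. Testing freeness on $M^* \otimes_R M$ goes back to Auslander \cite{Auslander}, and Huneke and Leuschke used the evaluation map in their work on the conjecture \cite{HL}. The construction of $s$ is a variant of the classical dual basis lemma. The dimension shifting in Lemma \ref{extension-lemma} is a standard technique, and it replaces a spectral sequence of the kind used in \cite{DT}. The shift of Ext-modules for rings of type $2$ is due to Dao, Kobayashi and Takahashi \cite[Lemma 4.1]{DKT}.

\end{document}
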